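# A short proof for incremental shortest paths with predictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** McCauley, Moseley, Niaparast, Niaparast and Singh state that, given a prediction of the insertion sequence, $(1+\epsilon)$-approximate single-source distances in an incremental digraph can be maintained in total time $\tilde O(mK\log W/\epsilon)$. Here $K$ is a measure of prediction error that tolerates outliers. We give a short, self-contained proof using a new deterministic algorithm built from Dijkstra's algorithm. The proof also closes a gap in the original running-time analysis.

## 1. The theorem

A directed graph with $n$ vertices and source $s$ starts empty and receives distinct edges $\sigma=(e_1,\dots,e_m)$, one at a time, with weights in $[1,W]$. Write $E_t=\{e_1,\dots,e_t\}$. The algorithm is given in advance a predicted sequence $\hat\sigma=(\hat e_1,\dots,\hat e_m)$ of distinct weighted edges, which need not be a permutation of $\sigma$.

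The *error* of $e_t$ is $|t-p|$, where $p$ is its position in $\hat\sigma$, or $p=m+1$ if it does not occur there. Let $\mathrm{HIGH}(\tau)$ be the set of edges of $\sigma$ with error greater than $\tau$, and put

$$K=1+\min_{\tau\in\mathbb Z_{\ge0}}\bigl(\tau+|\mathrm{HIGH}(\tau)|\bigr).$$

The added $1$ accounts for reading the input when the prediction is perfect.

**Theorem.** *For $0<\epsilon\le1$, a deterministic algorithm that does not know $K$ maintains an explicit array $\tilde d$ such that, after every insertion $t$ and for every vertex $v$,*

$$\operatorname{dist}_{E_t}(s,v)\le\tilde d(v)\le(1+\epsilon)\operatorname{dist}_{E_t}(s,v).$$

*Its total time, including preprocessing, is $O(mK\log^3m\,\log(mW)/\epsilon)$. If $\tilde d(v)<\infty$, it can report an $s$–$v$ walk of length at most $\tilde d(v)$ in constant time per edge.*

Arithmetic on weights has unit cost. We assume $m\ge2$ and $n=O(m)$, since a vertex can be ignored until it meets a real or predicted edge, apart from initializing its output entry.

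### Previous work

The theorem, with a $\tilde O$ bound, is the main result of McCauley et al. [1, Theorem 2]. They first solve the offline problem, in which $\sigma$ is known, by divide and conquer on time. Online, they edit the prediction after each arrival and rebuild parts of the recursion tree. Górkiewicz and Karczmarz [2] independently gave a simple offline algorithm with running time $O(m\log n\log^2m\log(nW)/\epsilon)$. I know of no other proof of the theorem with predictions.

Without predictions, Kyng, Meierhans and Probst Gutenberg [4], improving on Chechik and Zhang [3], obtained deterministic time $\tilde O(m^{3/2}\log W/\epsilon)$. Liu [5] reached almost-linear time for constant $\epsilon$, and Cui, Li, Miao and Wang [6] obtained $m^{1+o(1)}\epsilon^{-1}\log W$. The last two results use interior point methods and dynamic minimum-ratio cycles. They are faster when $K\ge m^{\Omega(1)}$, but do not imply the theorem when, for example, $K$ is polylogarithmic.

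### What is new

The contribution is a simpler reduction from the online problem to the offline one. We trap the current graph between two predicted graphs. A vertex with the same estimate in both needs no work, and we run Dijkstra's algorithm on the others. When the current graph escapes, we widen the tolerance by one and start a new phase. A short ball-growing lemma pays for individual insertions.

The offline algorithm is thus a black box. This removes the dynamic recursion tree of [1], the induction comparing it with a fresh tree, the count of jumps in an edited prediction, and the argument that recovers the distance array from rebuilt subproblems.

The new proof also repairs the result. Section 5 gives an input with $K\le3$ on which the algorithm in the arXiv version of [1] takes $\Omega(m^2)$ time.

Lemma 2 below is a streamlined form of the offline recursion of [1, 2], and we prove it in full. Lemma 3 applies classical ball growing [9] to the weight of an inserted edge; this use appears to be new. Working in blocks and charging work to falling labels follows [3, 4]. Comparison with a predicted prefix appears in [7], and restarting on outliers is suggested in [8]. The only outside result we use is Dijkstra's algorithm.

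## 2. Preliminaries

### Reduction to additive error

For an edge set $F$ with positive weights, let

$$d_F(v)=\min\{1,\operatorname{dist}_F(s,v)\}.$$

A *labelling* is a function $X:V\to[0,1]$ with $X(s)=0$. Inequalities, minima and maxima of labellings are pointwise. We will prove the following.

**Proposition.** *For arbitrary positive weights and $0<\alpha\le1$, one can maintain a labelling $D$ that never increases and satisfies $d_{E_t}\le D\le d_{E_t}+2\alpha$ at each time $t$, in total time $O(mK\log^3m/\alpha)$.*

To deduce the theorem, take $\alpha=\epsilon/8$. For each power of two $R\in[1,4mW]$, run a copy $D_R$ with all weights divided by $R$. Maintain

$$\tilde d(v)=\min\{R\,D_R(v):D_R(v)<1\},\qquad\min\emptyset=\infty.$$

Labels only decrease, so this takes constant time per label change. Every term in the minimum is at least the true distance $d$ of $v$. If $0<d<\infty$, the scale with $2d<R\le4d$ gives

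$$R\,D_R(v)\le d+\epsilon R/4\le(1+\epsilon)d<R,$$

so $\tilde d(v)\le(1+\epsilon)d$. Walk reporting is explained at the end of Section 4.

### Relaxation

Let $H$ be a weighted edge set. To *relax* $H$ is to replace each label $X(v)$ by $\min_u(X(u)+\operatorname{dist}_H(u,v))$. Afterwards $X$ is *feasible* on $H$, meaning that $X(v)\le X(u)+w_H(u,v)$ for all $(u,v)\in H$.

Dijkstra's algorithm relaxes $H$ in time $O(|H|\log m)$. If only one edge violates feasibility, we start from its head and scan only the vertices whose labels fall, together with their outgoing edges in $H$.

**Lemma 1.** *Let $H$ consist of the edges of $F$ with head in $A\subseteq V$, with weights raised by nonnegative surcharges that total at most $\gamma$. Let $X$ be a labelling and $\beta\ge0$.*

*(a) Relaxing $H$ preserves the inequality $X\ge d_F$.*

*(b) If $X$ is feasible on $H$ and $X\le d_F+\beta$ outside $A$, then $X\le d_F+\beta+\gamma$ everywhere.*

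*Proof.* Part (a) is the triangle inequality. For (b), we may assume $d_F(v)<1$. On a shortest $s$–$v$ path in $F$, let $u$ be the last vertex that equals $s$ or lies outside $A$. Then $X(u)\le d_F(u)+\beta$, and all edges after $u$ are in $H$. Hence

$$X(v)\le X(u)+\operatorname{dist}_F(u,v)+\gamma\le d_F(v)+\beta+\gamma.\qquad\square$$

All edges below come from $\sigma$ or $\hat\sigma$. For the analysis, let $\deg(v)$ be one plus the number of such edges incident with $v$. Thus $\sum_v\deg(v)=O(m)$.

## 3. Two subroutines

**Lemma 2 (known insertions).** *Given edge sets $F_0\subseteq\dots\subseteq F_N$ with $N=O(m)$, one can compute in time $O(m\log^3m/\alpha)$ labellings $P_0\ge\dots\ge P_N$ with*

$$d_{F_j}\le P_j\le d_{F_j}+\alpha,$$

*in which each vertex changes its label $O(\log^2m/\alpha)$ times. The output is $P_0$ and the list of changes at each index.*

*Proof.* Repeat the last set so that $N=2^h$ with $h\ge1$, and put $\theta=\alpha/h$. Compute $P_0=d_{F_0}$ and $P_N=d_{F_N}$ exactly. Then bisect recursively, starting with $[0,N]$ at depth $1$. For an interval $[\ell,r]$ with $r-\ell\ge2$ and midpoint $x$, let

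$$A_x=\{v:P_\ell(v)-P_r(v)>\theta\}.$$

Obtain $X$ from $P_\ell$ by relaxing the edges of $F_x$ with head in $A_x$, and set $P_x=\max(X,P_r)$. Then $P_\ell\ge P_x\ge P_r$, and $P_x=P_\ell$ outside $A_x$.

*Accuracy.* We show by induction that $d_{F_x}\le P_x\le d_{F_x}+i\theta$ at depth $i\le h$. The induction hypothesis and $F_\ell\subseteq F_x\subseteq F_r$ give

$$P_\ell\ge d_{F_x},\qquad P_r\le d_{F_x}+(i-1)\theta.$$

Outside $A_x$ we have $X=P_\ell\le P_r+\theta\le d_{F_x}+i\theta$. Lemma 1 now gives both claimed bounds for $X$, and hence for $P_x$.

*Changes.* At a fixed depth, the differences $P_\ell(v)-P_r(v)$ are nonnegative and sum to at most $1$. So, over all depths, $v$ lies in at most $h/\theta=h^2/\alpha$ sets $A_x$. If $v\notin A_x$, monotonicity gives $P_\ell(v)=P_{x-1}(v)=P_x(v)$. Thus $v$ changes its label at most $1+h^2/\alpha$ times.

*Time.* Run the recursion from left to right, with a global array that holds $P_\ell$ on entry to $[\ell,r]$. By monotonicity, $A_x$ is contained in the parent's set (use $V$ at the root). So the parent passes down its set and the values of $P_r$ on it, and the call computes $P_x$ on $A_x$ only. Between its two recursive calls, it writes these values into the array, turning $P_{x-1}$ into $P_x$, and records the changes. The total time is

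$$O\Bigl(m\log m+\log m\sum_x\sum_{v\in A_x}\deg(v)\Bigr)=O(m\log^3m/\alpha).\qquad\square$$

Relaxing after a single insertion can be wasteful, because many labels may fall by tiny amounts. A well-chosen surcharge on the new edge prevents this. Define

$$\Phi(X)=\sum_v\deg(v)X(v).$$

**Lemma 3 (one insertion).** *Let $X$ be feasible on $H$, let $e$ be a new edge, and let $\gamma>0$. One can add $e$ to $H$ with a surcharge in $[0,\gamma]$, and relax $H$, in time $O(\log m+\Delta\log^2m/\gamma)$, where $\Delta$ is the resulting decrease in $\Phi(X)$.*

*Proof.* Choose an integer $L=O(\log m)$ with $2^L>n+2m$, and put $\delta=\gamma/L$. In rounds $i=0,1,\dots$, set the surcharge of $e$ to $\gamma-i\delta$ and relax $H$. Let $c_i$ be the sum of $1+\operatorname{outdeg}_H(v)$ over the vertices $v$ lowered in round $i$, and put $c_{-1}=0$. Stop after the first round with $c_i\le2c_{i-1}$.

If we continue past round $i$, then $c_i\ge2^i$. Since $c_i\le n+2m$, we stop by round $L$, so the surcharge stays nonnegative. Only $e$ can violate feasibility at the start of a round, so round $i$ costs $O((1+c_i)\log m)$. Let $q$ be the last round. By geometric growth, all rounds together cost $O((1+c_{q-1})\log m)$.

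A vertex lowered in round $q-1$ got its new label from a path through $e$, because all other edges were feasible. In round $q$ that path is shorter by $\delta$, and the label at its start has not increased. So the vertex falls by at least $\delta$ more. Hence $\Delta\ge\delta c_{q-1}$, that is, $c_{q-1}\le\Delta L/\gamma$. $\square$

## 4. Proof of the proposition

### The algorithm

Start with $D=d_\emptyset$. This labelling is never reset. Time is divided into *phases* $k=1,2,\dots$, the first starting at time $0$.

Suppose phase $k$ starts at time $a$. Its forecast of the graph at time $i$ is

$$\hat E_i=E_a\cup\{\hat e_p:a-k+2\le p\le i\},$$

where positions outside $[1,m]$ are ignored. The phase lasts as long as

$$\hat E_{t-k}\subseteq E_t\subseteq\hat E_{t+k}.\tag{1}$$

This holds at $t=a$. The first time at which it fails is the start of phase $k+1$. Testing (1) on each arrival takes $O(\log m)$ time, since only $\hat e_{t-k}$ and $e_t$ need to be looked up.

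At the start of the phase, apply Lemma 2 to the sets $F_j=\hat E_{a+(j-1)k}$ for $0\le j\le m+3$, obtaining labellings $P_j$. *Block* $j$ consists of the times $t$ of the phase with $a+jk\le t<a+(j+1)k$. Throughout block $j$, (1) gives

$$F_j\subseteq E_t\subseteq F_{j+3}.\tag{2}$$

Process the block as follows, with $A=\{v:P_j(v)\ne P_{j+3}(v)\}$.

1. **At its first time $t$:** set $D\leftarrow\min(D,P_j)$. Let $H$ be the edges of $E_t$ with head in $A$, without surcharges, and relax $H$.
2. **At each later time $t$:** if the head of $e_t$ is in $A$, insert $e_t$ into $H$ by Lemma 3, with $X=D$ and $\gamma=\alpha/k$.

### Correctness

By (2), $P_j\ge d_{F_j}\ge d_{E_t}$. Together with Lemma 1(a), this shows that $D\ge d_{E_t}$ always holds. Outside $A$, (2) also gives

$$D\le P_j=P_{j+3}\le d_{F_{j+3}}+\alpha\le d_{E_t}+\alpha.$$

The labelling $D$ is feasible on $H$, and the fewer than $k$ surcharges in $H$ total at most $\alpha$. Lemma 1(b) gives $D\le d_{E_t}+2\alpha$ everywhere.

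### There are at most $3K$ phases

Fix $\tau$ attaining the minimum in the definition of $K$. Call an edge *good* if it occurs in both sequences at positions at most $\tau$ apart, and *bad* otherwise. The sequences have equal length, so they contain the same number $b$ of bad edges. A bad edge of $\sigma$ outside $\mathrm{HIGH}(\tau)$ must be an unpredicted edge among the last $\tau$ arrivals. Therefore $b\le|\mathrm{HIGH}(\tau)|+\tau$.

Suppose a phase $k>\tau$ starts at time $a$, and (1) first fails at time $t>a$. There are two cases.

- **The right inclusion fails.** Then $e_t$ is unpredicted, or its predicted position is greater than $t+k$ or at most $a-k+1\le t-k$. So $e_t$ is a bad edge of $\sigma$. Each edge arrives once, so this happens at most $b$ times.
- **The left inclusion fails.** Then $\hat e_{t-k}$ has not arrived by time $t$, so it is a bad edge of $\hat\sigma$. The next forecast uses only positions from $t-(k+1)+2=t-k+1$ onwards. This cutoff never decreases, because each phase lasts at least one step. So no position is blamed twice, and this case also happens at most $b$ times.

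The number of phases is therefore at most $\tau+2b+1\le3K$.

### Running time

In each phase, Lemma 2 costs $O(m\log^3m/\alpha)$.

For Step 1, the set $A$ is the union of three consecutive change lists. For $j\ge1$, computing $\min(D,P_j)$ requires only the change list at $j$, since already $D\le P_{j-1}$. Building and relaxing $H$ costs $O(\log m\sum_{v\in A}\deg(v))$. Each label change puts its vertex in $A$ for at most three blocks, so each vertex lies in $A$ for $O(\log^2m/\alpha)$ blocks of the phase. Thus Step 1 also costs $O(m\log^3m/\alpha)$ per phase.

We bound Step 2 over the whole execution. The potential $\Phi(D)$ starts at $O(m)$, never increases, and stays nonnegative. Every call to Lemma 3 has $\gamma\ge\alpha/(3K)$. All these calls together therefore cost $O(mK\log^2m/\alpha)$.

The total is $O(mK\log^3m/\alpha)$, which proves the proposition. $\square$

### Reporting walks

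With each label below $1$, store a walk from $s$ whose length is at most that label. A walk is an immutable record holding its last edge and a pointer to the preceding walk. Lowering a label along an edge creates one record. The operation $\max(X,P_r)$ keeps the walk of $X$, and $\min(D,P_j)$ keeps the walk of the smaller label.

The walks of $P_j$ lie in $F_j$, so by (2) the walks of $D$ lie in $E_t$. The overhead is constant per operation. This completes the proof of the theorem. $\square$

## 5. Remarks

**The gap in the original analysis.** This remark concerns the arXiv version of [1]. Its Lemma 7 bounds the number of times each subproblem is rebuilt, and multiplies by the cost of one offline run. But editing the prediction changes the sizes of the subproblems, so each one can be large at the moment it is rebuilt. Deng et al. [8] note the same pitfall for strongly connected components.

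Here it affects the algorithm itself. Let $m\ge4$ be a power of two. Take the unit-weight path with edges $g=(s,v_1)$ and $f_i=(v_i,v_{i+1})$ for $1\le i<m$, and let

$$\hat\sigma=(g,f_1,\dots,f_{m-1}),\qquad\sigma=(f_1,\dots,f_{m-1},g).$$

Then $\mathrm{HIGH}(1)=\{g\}$, so $K\le3$. At each time $t<m$, the algorithm of [1] moves $f_t$ to position $t$, pushes $g$ to position $t+1$, and rebuilds the subproblem $[\ell,r]$ with midpoint $t$. In the edited prediction, $v_1,\dots,v_{t+1}$ are unreachable at time $\ell$ and reachable at time $r$. They are all "alive" in the sense of [1], so the rebuild costs $\Omega(t)$. The total is $\Omega(m^2)$.

The example has maximum error $m-1$, so it does not contradict the bound in [1] stated in terms of maximum error.

**The role of Lemma 3.** If Step 2 simply relaxed $H$ from scratch, our analysis would lose a factor $k$ in phase $k$, giving a bound quadratic in $K$. Lemma 3 charges this work to actual decreases of $D$, so a predicted decrease that fails to occur is not paid for at every step.

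**Two by-products.** Applying Lemma 2 to $F_j=E_j$ at every scale proves the offline theorem [1, Theorem 1], with the running time of [2]. Running Steps 1 and 2 with $A=V$, no labellings $P_j$, and blocks of length $k=\lceil\sqrt m\rceil$ gives the deterministic $\tilde O(m^{3/2}\log W/\epsilon)$ bound of [4] without predictions.
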